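\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}{Claim}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\a{\alpha}
\def\b{\beta}
\def\o{\omega}
\def\f{\varphi}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\t{\tau}
\def\cc{{\mathfrak c}}
\def\B{{\mathbb B}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\S{{\mathbb S}}
\def\X{{\mathbb X}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CN{{\mathcal N}}
\def\R{{\mathcal R}}
\def\T{{\mathcal T}}
\def\la{\langle}
\def\ra{\rangle}
\def\rs{\!\upharpoonright\!}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ro}{ro}
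\DeclareMathOperator{\sq}{sq}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf COPIES OF FREE HOMOGENEOUS STRUCTURES:\\[1mm]
THE 2-LOCALIZATION OR THE COLLAPSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\X$ be the Fra\"{\i}ss\'e limit of a nontrivial free amalgamation class of $d$-uniform structures in a finite language (for example, a Henson digraph or a random hypergraph) and let $\P(\X)$ be the poset of its copies. We prove in ZFC that either $\P(\X)$ is proper and has the 2-localization property, or its Boolean completion is the collapsing algebra $\Col(\o,\cc)$, and we determine which alternative holds. For $d\geq3$ it is always the collapse. For $d=2$ let $k$ be the number of maximal chains of ages of orbits of $\X$. If no neighborhood of a point contains a copy of $\X$, then $\P(\X)$ is equivalent to a $\s$-closed forcing. Otherwise it collapses the continuum to $\o$ iff $k$ is infinite, which happens for continuum many Henson digraphs, while for finite $k$ the reals of the generic extension have exactly $2^k$ degrees over the ground model. The posets of copies of the countable atomless Boolean algebra and of the rational Urysohn space are equivalent to $\Col(\o,\cc)$ as well.
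\end{abstract}

\section{Introduction}\label{S1}
This paper deals with the posets $\la\P(\X),\subset\ra$, where $\X$ is a countable ultrahomogeneous structure, $\Emb(\X)$ is the monoid of its self-embeddings and $\P(\X)=\{f[X]:f\in\Emb(\X)\}$. Kurili\'c \cite{Ktow} proposed to classify structures by the forcing properties of these posets or, equivalently, by the algebras $\B_\X=\ro\sq\P(\X)$.

Recall that a forcing has the {\it 2-localization property} \cite{NewRos} iff every function $x:\o\to\o$ of a generic extension is a branch of a ground model tree $\T\subset{}^{<\o}\o$ which is {\it binary}, that is, has no node with three immediate successors. The basic results on ultrahomogeneous structures are the following, where $\S$ is the Sacks forcing.

\begin{te}\label{Tknown}
{\rm (a) (Kurili\'c and Todor\v cevi\'c \cite{KT1})} The poset of copies of the rational line is forcing equivalent to $\S\ast\pi$, where $\pi$ is forced to be $\s$-closed.

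{\rm (b) (Kurili\'c and Todor\v cevi\'c \cite{KT2,KT3}; Guzm\'an and Todor\v cevi\'c \cite{GT})} The poset of copies of the Rado graph has the 2-localization property and is forcing equivalent to $\S\ast\pi$, where $\pi$ is forced to be $\o$-distributive.

{\rm (c) (Guzm\'an and Todor\v cevi\'c \cite{GT})} The poset of copies of the triangle-free Henson graph is forcing equivalent to a $\s$-closed poset.
\end{te}
Similar descriptions for the ultrahomogeneous tournaments and for countably many further digraphs are given in \cite{KT4}. These results do not reach structures of higher arity. Nor do they reach the digraphs of Henson \cite{Hen}, which are all but countably many members of Cherlin's catalogue \cite{Che}. Here we treat both, and it turns out that the pattern of Theorem \ref{Tknown} does not persist.

We will call a countably infinite ultrahomogeneous structure $\X$ {\it free} iff its language is finite and relational, its relations have arity at least 2 and hold only on tuples of distinct points, and its age is closed under free amalgamation. An {\it edge} is the set of entries of a related tuple, and $\X$ is {\it $d$-uniform} iff it has edges and all of them have size $d$. An {\it orbit} over a finite set $H\subset X$ is an orbit of the pointwise stabilizer of $H$ on $X\setminus H$. Following Sauer \cite{Sau1,Sau2}, we call the age of an orbit its {\it rank}. Let $\R$ be the set of all ranks and
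$$
k(\X)=\mbox{the number of maximal chains in }\la\R,\subset\ra .
$$
If $d=2$, a {\it neighborhood} is an orbit over a point $a$ whose elements form edges with $a$. It is {\it large} iff it contains a copy of $\X$. Our main result is the following theorem of ZFC.

\begin{te}\label{Tmain}
Let $\X$ be a $d$-uniform free structure.
\begin{itemize}\itemsep=-0.5mm
\item[\rm (a)] If $d=2$ and no neighborhood is large, then $\B_\X$ has a $\s$-closed dense subset.
\item[\rm (b)] If $d=2$, some neighborhood is large and $k=k(\X)$ is finite, then $\P(\X)$ is proper and has the 2-localization property. It adds reals $q_0,\dots,q_{k-1}$ such that every $\o$-sequence of ordinals of the extension $V[G]$ belongs to $V[q_0,\dots,q_{k-1}]$. The models $V[x]$, for $x\in{}^\o\o\cap V[G]$, are exactly the models $V[\la q_j:j\in J\ra]$, for $J\subset k$, and these $2^k$ models are different.
\item[\rm (c)] In all other cases, and in particular whenever $d\geq3$, we have $\B_\X\cong\Col(\o,\cc)$.
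\end{itemize}
\end{te}
Thus in this class a poset of copies which preserves $\o_1$ is proper and has the 2-localization property. The random 3-uniform hypergraph, although indivisible, falls under (c), and so do continuum many Henson digraphs. In case (b) the forcing determines the number $k(\X)$, which we show to be the big Ramsey degree of a vertex. It takes infinitely many finite values on Henson digraphs, and for $k\geq2$ the forcing is not of the form described in Theorem \ref{Tknown}(b), since the Sacks extension is minimal.

The collapse for $d\geq3$ comes from a criterion valid for all countable ultrahomogeneous structures (Section \ref{S3}). The case $d=2$ occupies Sections \ref{S4}--\ref{S6}. The Appendix contains the examples, two further applications of the criterion, and a proof that under CH the alternative ``proper or $\Col(\o,\cc)$'' holds for every countable ultrahomogeneous structure. We do not know whether that is true in ZFC, even for free structures of mixed arity.

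\section{Preliminaries}\label{S2}
The domain $X$ of $\X$ will be $\o$, so each $N\in\o$ is also a finite subset of $X$. We write $fg$ for $f\circ g$, and ``$f$ fixes $F$'' means pointwise. An embedding $f$ used as a forcing condition stands for its range. Thus the conditions below $f$ are the embeddings $fh$, and $h\mapsto fh$ is an isomorphism of $\P(\X)$ onto the cone below $f$. For arbitrary sets $Y,Z\subset X$ we write $Y\perp Z$ iff $Y\cap Z$ contains no copy; otherwise $Y$ and $Z$ are {\it compatible}. An {\it antichain} is a family of pairwise incompatible subsets of $X$. The first fact is immediate.

\begin{fac}\label{Fhom}
Let $\X$ be a countable ultrahomogeneous structure and $F\subset X$ finite.
\begin{itemize}\itemsep=-1mm
\item[\rm (a)] Each copy containing $F$ is the range of an embedding fixing $F$.
\item[\rm (b)] There are automorphisms $u_m$, $m\in\o$, such that each copy contains some $u_m[F]$.
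\item[\rm (c)] Let $f_n,f_n'\in\Emb(\X)$, where $f_{n+1}=f_nf'_n$ and $f'_n$ fixes the set $n$. Then the pointwise limit $f$ of the $f_n$ is an embedding, and for each $n$ we have $f=f_nf''_n$, where $f''_n\in\Emb(\X)$ fixes the set $n$.
\end{itemize}
\end{fac}

\begin{fac}\label{Fcol}
Let $\X$ be a countable ultrahomogeneous structure. Each of the following conditions implies that $\B_\X\cong\Col(\o,\cc)$.
\begin{itemize}\itemsep=-1mm
\item[\rm (a)] There are antichains $\A_m$, $m\in\o$, such that each copy is compatible with $\cc$ members of some $\A_m$.
\item[\rm (b)] There are a finite set $F$ and an antichain $\A$ such that each copy containing $F$ is compatible with $\cc$ members of $\A$.
\end{itemize}
\end{fac}
\dok
By Fact \ref{Fhom}(b), (b) implies (a). Assume (a). By recursion assign to the pairs $\la A,\gamma\ra\in\P(\X)\times\cc$ different pairs $\la m,Z\ra$, where $Z\in\A_m$ is compatible with $A$. For a generic filter $G$ and $m\in\o$, at most one $Z\in\A_m$ contains a member of $G$. If this $\la m,Z\ra$ is assigned to $\la A,\gamma\ra$, send $m$ to $\gamma$. By genericity we obtain a map from a subset of $\o$ onto $\cc^V$. A forcing of size at most $\cc$ which makes $\cc^V$ countable has completion $\Col(\o,\cc)$ (see \cite[Lemma 26.7]{Jech}).
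\kdok

Now let $\X$ be free and let $\K$ be its age. A countable structure is {\it admissible} iff its age is contained in $\K$, and {\it irreducible} iff any two of its points lie in one of its edges. The {\it free amalgam} of two structures over a common substructure is their union, disjoint outside that substructure, with no additional edges. The following is standard (see \cite{Sau2}).

\begin{fac}\label{Ffree}
{\rm (a)} A countable structure is admissible iff its finite irreducible substructures belong to $\K$. So free amalgams of admissible structures are admissible.

{\rm (b)} If $Y$ is admissible and $F\subset Y$ is finite, then each embedding of $F$ into $\X$ extends to an embedding of $Y$.
\end{fac}
In particular, all orbits are infinite. For a countable set $I$ let $X\times I$ be the structure in which a tuple is in a relation iff its projection to $X$ is. It is admissible, since the projection is an embedding on each irreducible substructure.

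The next lemma is a version with parameters of the weak indivisibility of free structures (see Sauer \cite{Sau2}). A subset $Z$ of an orbit $O$ over $H$ will be called {\it small in $O$} iff there is a finite $B\subset O$ such that no embedding of $H\cup B$ fixing $H$ maps $B$ into $Z$. Finite sets are small.

\begin{lem}\label{Lavoid}
If $O$ is an orbit over $H$ and $Z_1,\dots,Z_p$ are small in $O$, then there is $g\in\Emb(\X)$ fixing $H$ whose range is disjoint from $Z_1\cup\dots\cup Z_p$.
\end{lem}
\dok
Preimages of small sets under embeddings fixing $H$ are small, so it is enough to consider one set $Z$. Let $B=\{b_i:i<m\}$ witness its smallness and suppose that there is no such $g$.

Given a finite $H'\supset H$, form the free amalgam of $H'$ and $\X$ over $H$, and try to embed it into $\X$ over $H'$, point by point, choosing the new images outside $Z$. The process must stop. So there are a finite $E\subset X\setminus H'$ and an orbit $O'\subset Z$ over $H'\cup E$ such that, for $x\in O'$, no edge of $H'\cup E\cup\{x\}$ contains both $x$ and a point of $H'\setminus H$. Starting with $H_0=H$, we obtain in this way sets $H_{i+1}=H_i\cup E_i$ and orbits $O_i\subset Z$ over $H_{i+1}$, for $i<m$. Pick $x_i\in O_i$.

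Let $Y$ be the disjoint union of $H_m$ and $B$, with the relations of $H_m$, of $H\cup B$, and of the structures $H\cup E_i\cup\{x_i\}$, where $x_i$ is renamed $b_i$. These agree on overlaps, because $x_i,b_i\in O$. A point of $H_m\setminus H$ lying in an edge with $b_i$ belongs to $E_i$. Hence each irreducible substructure of $Y$ is contained in one of the listed structures, and $Y$ is admissible. An embedding of $Y$ into $\X$ fixing $H_m$ maps each $b_i$ into $O_i\subset Z$, which contradicts the choice of $B$.
\kdok

\section{The collapse}\label{S3}
In this section we prove Theorem \ref{Tmain} for $d\geq3$, beginning with the general criterion. Its proof is a disjoint refinement argument in the tradition of Balcar and Vojt\'a\v s \cite{BV}. The device of guiding the recursion by a splitting family of the least possible size is borrowed from Shelah's construction of completely separable families \cite{She}.

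\begin{te}\label{Tcrit}
Let $\X$ be a countable ultrahomogeneous structure, let $F\subset X$ be finite and let $\CN\subset\P(\X)$ be closed under subcopies. Suppose that for each copy $A\supset F$ there is a Borel family $\la e_x:x\in{}^\o2\ra$ of embeddings of $\X$ into $A$ such that
\begin{itemize}\itemsep=-1mm
\item[\rm (C1)] the copies $e_x[X]$ belong to $\CN$ and are pairwise incompatible;
\item[\rm (C2)] $e_x^{-1}[D]\perp e_y^{-1}[D]$, whenever $D\in\CN$ and $x\neq y$.
\end{itemize}
Then $\B_\X\cong\Col(\o,\cc)$.
\end{te}
\dok
Let $\CN_m=\{u_m[D]:D\in\CN\}$, where $u_m$ are as in Fact \ref{Fhom}(b). Then for {\it every} copy $A$ there are $m$ and a Borel family of embeddings into $A$ satisfying (C1) and (C2) for $\CN_m$.

A {\it Borel antichain} is a Borel map $x\mapsto Z_x$ from ${}^\o2$ to $P(X)$ such that $Z_x\perp Z_y$, for $x\neq y$. The {\it spectrum} of a copy $A$ with respect to it is the set $\{x:A\not\perp Z_x\}$. This set is analytic, so it is countable or of size $\cc$. Let $\theta$ be the least size of a family of Borel antichains such that each copy has an uncountable spectrum with respect to one of them. By (C1), $\theta$ exists and $\theta\leq\cc$. If $\theta\leq\o$, we are done by Fact \ref{Fcol}(a), so let $\theta>\o$. Preimages of Borel antichains under embeddings are Borel antichains, and so the minimality of $\theta$ gives:
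\begin{itemize}
\item[$(*)$] Given fewer than $\theta$ Borel antichains, each copy contains a copy whose spectra with respect to all of them are countable.
\end{itemize}
Fix a family $\la Z^\xi:\xi<\theta\ra$ as in the definition of $\theta$ and write $\Sp_\xi(A)$ for the spectrum of $A$ with respect to $Z^\xi$. Let $\la A_\a:\a<\cc\ra$ list each copy $\cc$ times. By recursion we choose $D_\a$, $m_\a\in\o$, $\xi_\a<\theta$ and $x_\a\in{}^\o2$ such that
\begin{itemize}\itemsep=-1mm
\item[(i)] $D_\a\in\CN_{m_\a}$ and $D_\a\subset A_\a\cap Z^{\xi_\a}_{x_\a}$;
\item[(ii)] $\Sp_\eta(D_\a)$ is countable, for each $\eta\leq\xi_\a$;
\item[(iii)] $\la\xi_\a,x_\a\ra\neq\la\xi_\b,x_\b\ra$, for each $\b<\a$;
\item[(iv)] $D_\a\perp D_\b$, for each $\b<\a$ such that $m_\b=m_\a$.
\end{itemize}
At step $\a$ take $\xi=\xi_\a$ such that $|\Sp_\xi(A_\a)|=\cc$. By (ii) there is
$$
x=x_\a\in\Sp_\xi(A_\a)\setminus\textstyle\bigcup\{\Sp_\xi(D_\b):\b<\a\land\xi_\b\geq\xi\},
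$$
and (iii) holds because $x_\b\in\Sp_{\xi_\b}(D_\b)$. By $(*)$ there is a copy $B\subset A_\a\cap Z^\xi_x$ such that $\Sp_\eta(B)$ is countable for all $\eta<\xi$. Also, $\Sp_\xi(B)=\{x\}$.

Let $I=\{\b<\a:D_\b\not\perp B\}$. If $\b\in I$, then $\xi_\b<\xi$, by the choice of $x$, and $x_\b\in\Sp_{\xi_\b}(B)$, by (i). So (iii) gives $|I|\leq|\xi|\cdot\o<\theta$. Take $m=m_\a$ and embeddings $e_y:X\to B$ satisfying (C1) and (C2) for $\CN_m$. By (C2), for each $\b\in I$ with $m_\b=m$ the map $y\mapsto e_y^{-1}[D_\b]$ is a Borel antichain. By $(*)$ there is a copy $C$ whose spectra with respect to these antichains are countable. Their union has size less than $\cc$. Take $y$ outside it and let $D_\a=e_y[C]$. Then (i), (ii) and (iv) hold.

By (iv), the sets $\A_m=\{D_\a:m_\a=m\}$ are antichains. Since ${\rm cf}(\cc)>\o$, each copy contains $\cc$ members of one of them, and Fact \ref{Fcol}(a) applies.
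\kdok

Given a graph $\Gamma$ on $X$, a {\it $\Gamma$-tree in $A$} is an injection $e:{}^{<\o}2\to A$ such that the image of each level is a $\Gamma$-clique and, for each $x\in{}^\o2$, the map $e_x(n)=e(x\rs n)$ is a self-embedding of $\X$ with $\Gamma$-independent range. Then (C1) and (C2) hold for the set $\CN$ of $\Gamma$-independent copies, since all the intersections in question are finite. Thus
\begin{equation}\label{Etree}
\mbox{if each copy }A\supset F\mbox{ contains a $\Gamma$-tree, then }\B_\X\cong\Col(\o,\cc).
\end{equation}

\begin{te}\label{Thyp}
Let $\X$ be a free structure having an edge of size at least $3$ which contains no smaller edge. Then $\B_\X\cong\Col(\o,\cc)$.
\end{te}
\dok
Let $K$ be such an edge and let $F\subset K$, where $|K\setminus F|=2$. Let $O_0$ be the orbit over $F$ consisting of the points $x$ such that $F\cup\{x\}$ contains no edge. Join different $x,y\in O_0$ in a graph $\Delta$ iff $F\cup\{x,y\}$ is an edge. We fix a copy $A\supset F$ and find a $\Gamma$-tree in $A$, for a graph $\Gamma$ which does not depend on $A$.

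\vspace{2mm}\noindent
{\bf Case 1:} No orbit $O\subset O_0$ over a finite set $H\supset F$ is $\Delta$-independent. Let $\Gamma=\Delta$. Each such orbit contains $\Delta$-cliques of every finite size $n$. This follows by induction on $n$: take adjacent $x,y\in O$ and add $x$ to a clique contained in the orbit of $y$ over $H\cup\{x\}$. So, in a finite set $B\supset F$, each point $v\in B\cap O_0$ can be replaced by a $\Delta$-clique of any finite size contained in the orbit of $v$ over $B\setminus\{v\}$.

Take $g\in\Emb(\X)$ such that $g[X]$ is disjoint from $F$ and no edge of $F\cup g[X]$ meets $F$. In $F\cup\{g(0),\dots,g(n)\}$ replace successively each $g(i)$ by a clique indexed by ${}^i2$. We obtain an admissible structure on $F\cup{}^{\leq n}2$ in which the levels are $\Delta$-cliques and each branch is isomorphic over $F$ to $\la g(0),\dots,g(n)\ra$. The language is finite, so by K\"onig's lemma there is such a structure on $F\cup{}^{<\o}2$. Its embedding into $A$ over $F$ gives a $\Gamma$-tree.

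\vspace{2mm}\noindent
{\bf Case 2:} Some orbit $O^*\subset O_0$ over a finite set $H^*\supset F$ is $\Delta$-independent. For $x\in O_0$ let $\ell(x)$ be the least $N\leq x$ such that $F\subset N$ and the orbit of $x$ over $N$ is $\Delta$-independent, and let $\ell(x)=\infty$ if there is none. Join different $x$ and $y$ in $\Gamma$ iff $\ell(x)=\ell(y)<\infty$.

Let $Y$ be the disjoint union, with no additional edges, of $F$ and the substructure $\bigcup_n\{n\}\times{}^n2$ of $X\times{}^{<\o}2$. It is enough to embed $Y$ into $A$ over $F$ so that $\ell$ is finite and constant on the image of each level $\{n\}\times{}^n2$, and these constants strictly increase. Suppose that $F$ and the levels below $n$ are embedded, with the image $H$, and let $L$ bound the constants used so far. Let $O\subset O_0$ be the orbit over $H$ into which the points of level $n$ have to be mapped.

First, $O$ is not $\Delta$-independent. To see this, let $H\cup\{x,y\}$ be the free amalgam over $H$ of two extensions of $H$ by a point of $O$. None of its edges meets $F$. Amalgamate $(H\setminus F)\cup\{x,y\}$ and $K$ freely, identifying $\{x,y\}$ with $K\setminus F$. As $K$ contains no smaller edge, this only adds the edge $F\cup\{x,y\}$, and an embedding over $H$ maps $x$ and $y$ to adjacent points of $O$.

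The set $\{x\in O:\ell(x)\leq L\}$ is a finite union of $\Delta$-independent sets, and we have just seen that these are small in $O$. By Lemma \ref{Lavoid}, applied in $A$, there is a copy $A'$ such that $H\subset A'\subset A$ and $\ell>L$ on $O\cap A'$.

Next, for $x\in O$ and $x^*\in O^*$, amalgamate $H\cup\{x\}$ and $H^*\cup\{x^*\}$ freely over $F\cup\{x\}\cong F\cup\{x^*\}$, and embed the result into $A'$ over $H$. This gives a $\Delta$-independent orbit $O'\subset O$ over a finite set $H'$, where $H\subset H'\subset A'$. By free amalgamation there is an infinite $I\subset O'\cap A'$ such that no edge of $H'\cup I$ contains two points of $I$. For almost all $x\in I$ we have $L<\ell(x)\leq\max H'+1$. So $\ell$ takes the same finite value at some $2^n$ points of $I$, and we map level $n$ onto them.

In both cases the conclusion follows from (\ref{Etree}).
\kdok

\section{The vertex partitions}\label{S4}
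In Sections \ref{S4}--\ref{S6}, $\X$ is a 2-uniform free structure. In this section we complete the proof of Theorem \ref{Tmain}(c) and prove the partition theorem needed for (b).

For $v\neq u$ let $\l(v,u)$ be the isomorphism type of the pair $\la v,u\ra$, and let $\Lambda$ be the finite set of these types, where $0\in\Lambda$ stands for ``no edge''. For $v\geq N$ let $\tp(v/N)=\la\l(v,u):u<N\ra$. A {\it type} is a sequence $s$ of this form. Its orbit is $X_s=\{v\geq N:\tp(v/N)=s\}$ and its rank $\rho(s)$ is the age of $X_s$. To {\it pad} a type means to extend it by zeros. By ultrahomogeneity, for a type $s$ of length $N$,
\begin{equation}\label{Emono}
\rho(s)\subset\rho(s\circ a),\mbox{ for each embedding }a:m\to N.
\end{equation}
Let $Y$ be a countable structure and $\f:Y\to{}^N\Lambda$. A {\it realization} of $\f$ is an embedding $g:Y\to X\setminus N$ such that $\tp(g(y)/N)=\f(y)$, for all $y$, and $\f$ is {\it consistent} iff it has one. Since all edges are pairs, $\f$ determines a structure $N\cup_\f Y$ on the disjoint union of $N$ and $Y$, and $\f$ is consistent iff this structure is admissible. The method of extending some types while padding the others is familiar from the work on big Ramsey degrees (see Zucker \cite{Zuc}).

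\begin{lem}\label{Lmove}
Let $s$ be a type of length $N$ and let $\f,\f':Y\to{}^N\Lambda$ be consistent.
\begin{itemize}\itemsep=-1mm
\item[\rm (a)] If the age of a countable structure $Z$ is contained in $\rho(s)$, then the constant map $Z\to\{s\}$ is consistent.
\item[\rm (b)] Let $Z\subset Y$, $N'\geq N$, and let $\psi:Z\to{}^{N'}\Lambda$ be consistent, where $\psi(y)\supset\f(y)$, for $y\in Z$. Extend $\psi$ to $Y$ by padding $\f(y)$, for $y\notin Z$. The resulting map is consistent. In particular, padding preserves ranks.
\item[\rm (c)] Let $y_0\in Y$ and $x\in X_{\f(y_0)}$. For $y\neq y_0$, pad $\f(y)$ to length $x$ and append $\l(y,y_0)$. The resulting map on $Y\setminus\{y_0\}$ is consistent.
\item[\rm (d)] $\f$ and $\f'$ have realizations which agree on $\{y:\f(y)=\f'(y)\}$.
\item[\rm (e)] If $r\in\R$ and $r\subset\rho(s)$, then some type extending $s$ has rank $r$.
\end{itemize}
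\end{lem}
\dok
(a) is clear. For (b), amalgamate freely $N\cup_\f Y$ and $N'\cup_\psi Z$ over $N\cup Z$. For (c), amalgamate freely $N\cup_\f Y$ and $x+1$ over $N\cup\{y_0\}\cong N\cup\{x\}$. For (d), amalgamate freely $N\cup_\f Y$ and $N\cup_{\f'}Y$ over $N\cup\{y:\f(y)=\f'(y)\}$.

(e) The argument for (b) shows that an orbit over any finite set has a suborbit of the same rank over an initial segment. So $r=\rho(t)$, for a type $t$ of some length $m$. Take an embedding $a:m\to X\setminus N$ with no edges between $N$ and $a[m]$, and take $N'\supset N\cup a[m]$. Extend $s$ to $s'\in{}^{N'}\Lambda$ so that $s'\circ a=t$ and the other new entries are $0$. Let $B\in r$ and attach all points of $B$ to $N'$ according to $s'$. An irreducible substructure meeting $B$ lies in $N\cup B$ or in $a[m]\cup B$, and both are admissible. So $s'$ is a type and $r\subset\rho(s')$. The converse inclusion follows from (\ref{Emono}).
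\kdok

By (a) and (b), if $\l\neq0$ and the neighborhood $X_{\la\l\ra}$ is large, then
\begin{equation}\label{Emix}
\mbox{every map }\f:X\to\{\la0\ra,\la\l\ra\}\mbox{ is consistent.}
\end{equation}
For $v\in X$ let $\ch(v)=\{\rho(\tp(v/N)):N\leq v\}$. This is a finite chain in $\R$.

\begin{lem}\label{Lpers}
For each finite chain $\s\subset\R$ and all $f_1,\dots,f_p\in\Emb(\X)$ there is $v\in X$ such that $\s\subset\ch(f_i(v))$, for all $i$.
\end{lem}
\dok
We treat the members of $\s$ in decreasing order. We keep an embedding $g$ and a type $t$, whose rank is the last treated member, such that all treated members belong to $\ch(f_ig(v))$, for all $v\in X_t$ and all $i$. At the start $g$ is the identity and $t=\emptyset$.

Let $r$ be the next member. Extend $t$ to a type $t'$ of rank $r$ and of length $n$, and take $N\supset\bigcup_if_ig[n]$. If $v\in X_{t'}$ and $f_ig(v)\geq N$, then $\rho(\tp(f_ig(v)/N))\subset r$, by (\ref{Emono}). For each type $s$ of length $N$ with $\rho(s)\subsetneq r$ the set $\{v\in X_{t'}:f_ig(v)\in X_s\}$ is small in $X_{t'}$, and so is the finite set $\{v\in X_{t'}:f_ig(v)<N\}$. By Lemma \ref{Lavoid} some $g'\in\Emb(\X)$ fixing $n$ avoids these finitely many sets. As $g'[X_{t'}]\subset X_{t'}\subset X_t$, we can continue with $gg'$ and $t'$. At the end, each point of $g[X_t]$ is as required.
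\kdok

\begin{te}\label{Tinf}
If some neighborhood is large and $k(\X)$ is infinite, then $\B_\X\cong\Col(\o,\cc)$.
\end{te}
\dok
First we find finite chains $\s_n\subset\R$, $n\in\o$, such that the union of any two of them is not a chain. If there are none, the poset of finite chains, ordered by $\supset$, has no infinite antichain. Then its atoms (elements with no incompatible extensions) are dense, and it has a finite maximal antichain $\Sigma$ consisting of atoms. An atom lies in only one maximal chain. Each maximal chain $M$ contains a member of $\Sigma$, for otherwise a finite subset of $M$ would be incompatible with all of them. So $k(\X)$ is finite, which is false.

Let $X_{\la\l\ra}$ be a large neighborhood. For $I\subset\o$ let $\f_I(v)=\la\l\ra$ if $\s_n\subset\ch(v)$ for some $n\in I$, and $\f_I(v)=\la0\ra$ otherwise. By (\ref{Emix}) and Fact \ref{Fhom}(a), $\f_I$ has a realization in each copy containing the point $0$. Suppose that realizations $g$ of $\f_I$ and $g'$ of $\f_{I'}$ are compatible, say $gh=g'h'$. For each $n$, Lemma \ref{Lpers} gives $v$ such that $\s_n\subset\ch(h(v))\cap\ch(h'(v))$. Since $\f_I(h(v))=\f_{I'}(h'(v))$, we have $n\in I\Leftrightarrow n\in I'$. Thus $I=I'$.

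Now assign to the copies $A\ni0$ disjoint families, of size $\cc$, of sets $I$, and realize each $\f_I$ in the copy to which $I$ is assigned. The ranges form an antichain as in Fact \ref{Fcol}(b).
\kdok

Now suppose that $k=k(\X)$ is finite and let $M_j$, $j<k$, be the maximal chains. Each of them contains $\K$. Let $\k(v)$ be the least $j$ such that $\ch(v)\subset M_j$, and let $C_j=\k^{-1}[\{j\}]$. Choose a finite chain $\s_j\subset M_j$ contained in no other maximal chain. Then $\s_j\subset\ch(v)$ implies $v\in C_j$. So, by Lemma \ref{Lpers}, each copy meets each class $C_j$, and the classes are infinite. An embedding $h$ will be called {\it canonical} iff $\k h=\k$.

\begin{te}\label{Tpart}
Let $f_1,\dots,f_p\in\Emb(\X)$ and let $c$ be a finite coloring of a cofinite subset of $X$. Then there is a canonical embedding $h$ such that each $f_ih$ is canonical and $ch$ is defined and constant on each class $C_j$.
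\end{te}
Thus the big Ramsey degree of a vertex is $k$. For finitely many forbidden structures the canonical vertex partition is due to Sauer \cite{Sau1}, and so is the case $k=1$ (see \cite{Sau2}). We need the statement without these restrictions, and the chains $M_j$ may then be infinite. This is handled by the next lemma.

\begin{lem}\label{Lgame}
Let $c$ be a finite coloring of $X$, $M$ a maximal chain and $s_0$ a type of rank $\K$. There are a color $i$ and a set $\CL$ of types with ranks in $M$, containing an extension of $s_0$ of rank $\K$, such that for each $s\in\CL$:
\begin{itemize}\itemsep=-1mm
\item[\rm (L1)] each extension of $s$ of the same rank belongs to $\CL$;
\item[\rm (L2)] for each $r\in M$ such that $r\subset\rho(s)$, some extension of $s$ of rank $r$ belongs to $\CL$;
\item[\rm (L3)] the color $i$ occurs in $X_s$.
\end{itemize}
\end{lem}
\dok
We consider only types with ranks in $M$, and pairs $\la s,r\ra$ where $r\in M$ and $r\subset\rho(s)$. For a color $i$ we define sets $\E^i_\a$ by recursion on the ordinal $\a$. Let $\la s,r\ra\in\E^i_\a$ iff either $i$ does not occur in $X_s$, or each $s'\supset s$ of rank $r$ has an extension $s''$ of rank $r$ such that $\la s'',r'\ra\in\E^i_\b$, for some $r'$ and some $\b<\a$. Clearly, if $\la s,r\ra\in\E^i_\a$, $t\supset s$ and $r\subset\rho(t)$, then $\la t,r\ra\in\E^i_\a$. Call $s$ {\it $i$-bad} iff $\la s,r\ra\in\E^i_\a$, for some $r$ and $\a$.

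No type is $i$-bad for all $i$. Otherwise, choose $s$, $r_i$ and $\a_i$ such that $\la s,r_i\ra\in\E^i_{\a_i}$ for all $i$, and the finite sequence of the $\a_i$ is lexicographically least. Among the colors occurring in $X_s$ take $i$ with the largest $r_i$. By Lemma \ref{Lmove}(e) and the definition, there is $s''\supset s$ of rank $r_i$ such that $\la s'',r'\ra\in\E^i_\b$, for some $r'$ and $\b<\a_i$. For $l\neq i$ we have $\la s'',r_l\ra\in\E^l_{\a_l}$ if $l$ occurs in $X_s$, and $\la s'',r_i\ra\in\E^l_{\a_l}$ if it does not. This contradicts the minimality.

Let $\CL^i$ be the set of types having no $i$-bad extension of the same rank. It satisfies (L1) and (L3). If (L2) failed for $s\in\CL^i$ and $r$, then $\la s,r\ra$ would belong to some $\E^i_\a$, which is impossible. Finally, badness passes to extensions of the same rank. So, if no $\CL^i$ contained an extension of $s_0$ of rank $\K$, then successive extensions of $s_0$ would give a type which is $i$-bad for all $i$.
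\kdok

\noindent{\bf Proof of Theorem \ref{Tpart}. }
Give a new color to the uncolored points, and refine $c$ so that $c(v)$ determines $\k(v)$ and all $\k(f_i(v))$. It is enough to find $h\in\Emb(\X)$ such that $ch$ is constant on each $C_j$. Indeed, the new color is then avoided, since $C_j$ is infinite. Also, Lemma \ref{Lpers}, applied to $\s_j$, the identity, $h$ and all $f_ih$, shows that the constant values of $\k h$ and $\k f_ih$ on $C_j$ are equal to $j$.

Consider the following substructures of $X\times k$:
$$
Y_n=\{\la v,j\ra:v\geq n\ \land\ \forall m\leq n\;\rho(\tp(v/m))\in M_j\}.
$$
We will choose colors $i_j$ and sets $\CL_j$ as in Lemma \ref{Lgame}, for $M=M_j$. At stage $n$ we will have a number $N$, an embedding $h\rs n:n\to N$ and a consistent map $\f:Y_n\to{}^N\Lambda$ such that
\begin{itemize}\itemsep=-1mm
\item[(i)] $\f(v,j)$ depends only on $j$ and $\tp(v/n)$, and $\f(v,j)\circ(h\rs n)=\tp(v/n)$;
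\item[(ii)] $\f(v,j)\in\CL_j$.
\end{itemize}
Condition (i) and the consistency imply that
\begin{equation}\label{Erank}
\rho(\f(v,j))=\rho(\tp(v/n)).
\end{equation}
Here $\subset$ follows from (\ref{Emono}), and $\supset$ holds because a realization of $\f$ embeds $X_{\tp(v/n)}\times\{j\}$ into $X_{\f(v,j)}$.

To obtain stage $0$, start with $N=0$ and treat $j=0,\dots,k-1$ in turn. The current value of $\f$ on $X\times\{j\}$ has rank $\K$. Lemma \ref{Lgame} gives $i_j$, $\CL_j$ and an extension of this value of rank $\K$ in $\CL_j$. By Lemma \ref{Lmove}(a) and (b), we can take it as the new value on $X\times\{j\}$ and pad the other values. By (L1), padding preserves membership in the sets $\CL_l$.

Given stage $n$, restrict $\f$ to $Y_{n+1}\cup\{y_0\}$, where $y_0=\la n,\k(n)\ra\in Y_n$. The set $Y_{n+1}$ is a finite union of sets $X_t\times\{j\}$, where $t$ has length $n+1$ and $\rho(t)\in M_j$. We treat them in turn. By (\ref{Erank}) and (L2), the value of $\f$ on $X_t\times\{j\}$ has an extension of rank $\rho(t)$ in $\CL_j$. As before, we take it as the new value and pad the others. After that, by (L3), we choose $h(n)\in X_{\f(y_0)}$ of color $i_{\k(n)}$ and apply Lemma \ref{Lmove}(c) with $x=h(n)$. Now (i) holds for $n+1$. Hence so does (\ref{Erank}), which shows that the last extension did not change the ranks of the values. By (L1), (ii) holds as well.

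The resulting embedding satisfies $c(h(n))=i_{\k(n)}$, for all $n$.
\kdok

\section{The fusion}\label{S5}
In this section we prove Theorem \ref{Tmain}(a) and the properness in (b). The following lemma allows us to shrink a part of a copy while keeping a finite set. It takes the place of the labelings used for the Rado graph in \cite{KT2,KT3}.

\begin{lem}\label{Lshrink}
Each consistent map $\f:X\to{}^N\Lambda$ has a realization $e$ with the following property. For each $h\in\Emb(\X)$ there is $f'\in\Emb(\X)$ fixing $N$ such that
$$
f'(v)=eh(v),\mbox{ whenever }v\geq N\mbox{ and }\tp(v/N)=\f(h(v)).
$$
\end{lem}
\dok
Let $E=N\cup_\f X$, and write $u'$ for the point of the second summand corresponding to $u\in X$. For each embedding $a:N\to X$ let
$$
Z_a=\{u\in X\setminus a[N]:\la\l(u,a(i)):i<N\ra=\f(u)\}.
$$
Since all edges are pairs, the map given by $a(i)\mapsto i$ and $u\mapsto u'$ embeds $a[N]\cup Z_a$ into $E$. For each of the countably many $a$, amalgamate a new copy of $\X$ freely with $E$ along this map, so that the map extends to an embedding $p_a$ defined on $X$. The resulting structure is admissible, so we may regard it as a substructure of $\X$, with $N$ in its place. Let $e(u)=u'$. Given $h$, let $a=h\rs N$ and $f'=p_ah$. Then $f'$ fixes $N$, and for $v$ as in the statement we have $h(v)\in Z_a$, so $f'(v)=eh(v)$.
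\kdok

\begin{te}\label{Tclosed}
If no neighborhood is large, then $\B_\X$ has a $\s$-closed dense subset.
\end{te}
\dok
Consider the game in which two players alternately choose the terms of a decreasing $\o$-sequence of nonzero elements of a complete Boolean algebra, and the second player wins iff the meet is nonzero. By a theorem of Veli\v ckovi\'c \cite{Vel}, an atomless algebra of density at most $\cc$ in which the second player has a winning strategy has a $\s$-closed dense subset. As $\X$ contains two disjoint copies, $\B_\X$ is atomless. We describe a strategy.

Let $O_n$ be the orbit of the type consisting of $n$ zeros. By the assumption, Lemma \ref{Lmove}(a) and (\ref{Emono}), the other types of length $n$ have ranks different from $\K$. So, by Lemma \ref{Lavoid} with $H=\emptyset$, each copy has a subcopy contained in $O_n$. Let $e_n:X\to O_n$ be given by Lemma \ref{Lshrink} for the constant map.

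The second player takes $f_0$ below the first move. Having $f_n$, he plays $f_ne_n$ and takes $h_n$ such that $f_ne_nh_n$ is below the reply. Lemma \ref{Lshrink} gives $f'_n$ fixing $n$ which agrees with $e_nh_n$ on $O_n$, and he puts $f_{n+1}=f_nf'_n$. Then $f_{n+1}[O_n]\subset f_ne_nh_n[X]$, so his next move is legal. The limit $f$ from Fact \ref{Fhom}(c) satisfies $f[O_n]\subset f_{n+1}[O_n]$, and the copies contained in $f[O_n]$ are dense below $f$. Thus, in $\B_\X$, $f$ is below all the moves.
\kdok

From now on we assume that $k=k(\X)$ is finite. For a tuple $\bar s=\la s_j:j<k\ra$ of types of a common length $N$ let $W_{\bar s}$ be the set of realizations of the map $v\mapsto s_{\k(v)}$. Let $T_N$ be the finite set of such tuples with $W_{\bar s}\neq\emptyset$. Ordered by coordinatewise extension, $T=\bigcup_NT_N$ is a tree, and $\bar s\subset\bar t$ implies $W_{\bar t}\subset W_{\bar s}$. If $g\in W_{\bar s}$, then $gh\in W_{\bar s}$ for each canonical $h$, and $f'g\in W_{\bar s}$ for each $f'$ fixing $N$.

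\begin{lem}\label{Lreals}
A generic filter $G$ meets $W_{\bar s}$ for exactly one $\bar s$ on each level of $T$, and so determines a branch $\bar q=\la q_j:j<k\ra$, where $q_j:\o\to\Lambda$. If $g\in\Emb(\X)$, $u\notin g[C_j]$ and $\l(g(v),u)=\l$ for all $v\in C_j$, then $g\Vdash q_j(u)=\l$.
\end{lem}
\dok
Theorem \ref{Tpart}, for the coloring $v\mapsto\tp(f(v)/N)$, shows that each $f$ has an extension in $\bigcup_{\bar s\in T_N}W_{\bar s}$. Suppose that $g\in W_{\bar s}$, $g'\in W_{\bar t}$, where $\bar s,\bar t\in T_N$, and $gh=g'h'$. By the same theorem we may assume that $h$ and $h'$ are canonical, and then $\bar s=\bar t$. Finally, let $g$ be as in the second statement. Each extension of $g$ has an extension $gh\in W_{\bar s}$, where $\bar s\in T_{u+1}$ and $h$ is canonical, and then $s_j(u)=\l$.
\kdok

Let us write $\bar qf=\la q_j\circ f:j<k\ra$. By Lemma \ref{Lreals}, for each $f\in\Emb(\X)$ we have
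\begin{equation}\label{Eqf}
g\in W_{\bar s}\;\Rightarrow\;fg\Vdash\bar s\subset\bar qf .
\end{equation}

\begin{te}\label{Tread}
Let $\t_n$, $n\in\o$, be names for elements of $V$. Below each condition there is $f$ such that, for some function $a$ defined on $T$,
\begin{equation}\label{Eread}
\forall n\in\o\;\;\forall\bar s\in T_n\;\;\forall g\in W_{\bar s}\;\;fg\Vdash\t_n=a(\bar s).
\end{equation}
The poset $\P(\X)$ is proper and all $\o$-sequences of ordinals of $V[G]$ belong to $V[\bar q]$.
\end{te}
\dok
Say that $f$ {\it reads} $\bar s\in T_n$ iff all the conditions $fg$, $g\in W_{\bar s}$, force the same value of $\t_n$. Then so does $ff'$, for each $f'$ fixing $n$. We show that for each $f$ and each $\bar s\in T_n$ there is $f'$ fixing $n$ such that $ff'$ reads $\bar s$.

Let $e$ be given by Lemma \ref{Lshrink} for $\f(v)=s_{\k(v)}$. By Theorem \ref{Tpart} there is a canonical $h$ such that $feh$ decides $\t_n$. Since $\f h=\f$, Lemma \ref{Lshrink} gives $f'$ fixing $n$ which agrees with $eh$ on the set
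$$
U=\{v\geq n:\tp(v/n)=s_{\k(v)}\}.
$$
Let $g\in W_{\bar s}$. For each $h_1$ there is $h_2$ such that both $h_1h_2$ and $gh_1h_2$ are canonical. Then the range of $gh_1h_2$ is contained in $U$, and so $ff'gh_1h_2$ is below $feh$. Thus the conditions below $feh$ are dense below $ff'g$, and $ff'$ reads $\bar s$.

Starting from a given $f_0$ and applying this finitely many times at each step, we obtain $f_{n+1}=f_nf'_n$, where $f'_n$ fixes $n$ and $f_{n+1}$ reads all members of $T_n$. By Fact \ref{Fhom}(c) the limit $f$ satisfies (\ref{Eread}). By (\ref{Eqf}), $f$ forces that $\t_n=a((\bar qf)\rs n)$ for all $n$, which gives the last statement.

Finally, let $\mathcal M$ be a countable elementary submodel of a large $H_\chi$ containing $\X$ and $f_0$, and let $\t_n$ list the names for ordinals which belong to $\mathcal M$. Each $f_n$ can be chosen in $\mathcal M$. Then all the values $a(\bar s)$ belong to $\mathcal M$, and $f$ is an $\mathcal M$-generic condition.
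\kdok

\section{The 2-localization property}\label{S6}
The following statement completes the proof of Theorem \ref{Tmain}. The separation of the values of a name, one pair at a time, is modeled on the argument of Newelski and Ros{\l}anowski \cite{NewRos} for products of the Sacks forcing. We write $q_J=\la q_j:j\in J\ra$.

\begin{te}\label{Tloc}
Let $k=k(\X)$ be finite and let $\t$ be a name for an element of ${}^\o\o$. Below each condition there is a condition which, for some binary tree $\T$ and some $J\subset k$, forces that $\t$ is a branch of $\T$ and $V[\t]=V[q_J]$. If some neighborhood is large, then the models $V[q_J]$, $J\subset k$, are forced to be different.
\end{te}
\dok
Below the given condition take $f$ as in Theorem \ref{Tread}, for $\t_n=\la\t\rs n,\bar q\rs n\ra$.

\begin{cla}\label{C1}
$f\Vdash V[q_j]=V[q_j\circ f]$, for each $j<k$.
\end{cla}
\dok
It is enough to show that the value of $q_j\rs n$ given by $a(\bar s)$ depends only on $s_j$. Let $\bar s,\bar t\in T_n$ and $s_j=t_j$. By Lemma \ref{Lmove}(d) there are $g\in W_{\bar s}$ and $g'\in W_{\bar t}$ which agree on $C_j$. Take a canonical $h$ such that $\tp(fgh(v)/n)$ is constant on $C_j$. By Lemma \ref{Lreals}, both $fgh$ and $fg'h$ force that $q_j\rs n$ is this constant.
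\kdok

For $\bar s\in T_n$ let $\Phi(\bar s)\in{}^n\o$ be the value of $\t\rs n$ given by $a(\bar s)$. The map $\Phi$ is monotone, so it extends to the branches of $T$. Let $\bar s\in T$, let $\bar p\supset\bar s$ be a node or a branch of $T$, and let $I\subset k$. By $\bar p[\bar s,I]$ we denote the result of replacing $p_j$, for each $j\notin I$, by the padding of $s_j$ of the same length. By Lemma \ref{Lmove}(b) this is again a node or a branch of $T$.

Say that $I$ {\it supports} $\bar s$ iff $\Phi(\bar p)$ depends only on $\la p_j:j\in I\ra$, for the branches $\bar p\supset\bar s$. Equivalently, $\Phi(\bar p)=\Phi(\bar p[\bar s,I])$ for all these branches. The same equality then holds for the nodes $\bar p\supset\bar s$, since they can be padded to branches. Choose $\bar s^0\in T$ and a support $J$ of $\bar s^0$ with $|J|$ as small as possible. Then $J$ supports each extension of $\bar s^0$, and no proper subset of $J$ does.

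\vspace{2mm}\noindent
{\bf Strategy.} We will build an embedding $g$, one point at a time. Placing a point splits all the remaining types at once, and this could split a value of $\Phi$ into many values. So we divide the remaining points in advance, one set at a time, and after each division we make the values of $\Phi$ different.

\vspace{2mm}\noindent
{\bf Construction.} A {\it state} consists of numbers $n$ and $N$, an embedding $g\rs n:n\to N$, a consistent map $\f:X\setminus n\to{}^N\Lambda$ such that
$$
\f(v)\supset s^0_{\k(v)}\;\;\mbox{ and }\;\;\f(v)\circ(g\rs n)=\tp(v/n),\;\mbox{ for all }v\geq n,
$$
and a partition of $X\setminus n$ into finitely many {\it cells}, on each of which $\k$ and $\f$ are constant. A {\it selector} is a sequence $z=\la Z_j:j\in J\ra$ of cells, where $Z_j\subset C_j$. Let $\bar s_z$ be the tuple whose $j$-th coordinate is the value of $\f$ on $Z_j$, for $j\in J$, and the padding of $s^0_j$ to length $N$, for $j\notin J$. The selector is {\it live} iff $\bar s_z\in T$, and then $\Phi(\bar s_z)$ is its {\it value}. A state is {\it separated} iff different live selectors have different values. We use three operations on states:
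\begin{itemize}\itemsep=-1mm
\item[(I)] extend $\f$ by Lemma \ref{Lmove}(b), keeping it constant on the cells;
\item[(II)] divide one cell into two;
\item[(III)] if $\{n\}$ is a cell and $\l(\cdot,n)$ is constant on each of the other cells, choose $g(n)\in X_{\f(n)}$, apply Lemma \ref{Lmove}(c) and delete the cell $\{n\}$.
\end{itemize}
After an operation each selector comes from a unique old one, its {\it parent}, and its tuple extends the tuple of the parent. So the parent of a live selector is live, and values are extended. A parent has at most two children under (II) and at most one under (I) and (III). In particular, (III) preserves separation.

\begin{cla}\label{C2}
Each state can be made separated by finitely many operations of kind {\rm (I)}.
\end{cla}
\dok
Different values stay different, so it is enough to treat one pair of live selectors $z\neq z'$. Let $I=\{j\in J:Z_j=Z'_j\}$ and $\bar s=\bar s_z$. Since $I$ is a proper subset of $J$, there is a node $\bar t\supset\bar s$ such that $\Phi(\bar t)\neq\Phi(\bar t')$, where $\bar t'=\bar t[\bar s,I]$. Since $J$ supports $\bar s$, we may assume that $\bar t=\bar t[\bar s,J]$.

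Let $Z=\bigcup_{j\in J}Z_j$. As $\bar t,\bar t'\in T$, both $v\mapsto t_{\k(v)}$ and $v\mapsto t'_{\k(v)}$ are consistent on $Z$, and we can use either of them in Lemma \ref{Lmove}(b). The new tuple of $z$ will be $\bar t$ or $\bar t'$ respectively. The new tuple of $z'$ will be the same in both cases, because its coordinates outside $I$ are only padded. So for one of the two choices $z'$ does not have the same value as $z$.
\kdok

In the initial state $n=0$, $\f(v)=s^0_{\k(v)}$ and the cells are the classes $C_j$. There is only one selector, and it is live. Given a separated state, we divide cells one at a time, applying Claim \ref{C2} after each division, until (III) is applicable, and then we apply (III). Repeating this we obtain an embedding $g$ and a sequence of separated states. For each of them, $g\rs(X\setminus n)$ is a realization of $\f$.

Let $\Sigma_i\subset{}^{N_i}\o$ be the set of values in the $i$-th separated state. Then $|\Sigma_0|=1$ and $N_i\to\infty$. Each member of $\Sigma_{i+1}$ extends a member of $\Sigma_i$. Each member of $\Sigma_i$ is the value of only one selector, so it has at most two extensions in $\Sigma_{i+1}$. Thus the tree $\T$ of initial segments of members of $\bigcup_i\Sigma_i$ is binary.

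\begin{cla}\label{C3}
$fg$ forces that $\t$ is a branch of $\T$ and that $V[\t]=V[q_J]$.
\end{cla}
\dok
Consider the $i$-th separated state. By Theorem \ref{Tpart}, each extension of $fg$ has an extension $fgh$, where $h$ is canonical and maps each class $C_j$ into one cell $Z_j$. Then $gh\in W_{\bar s}$, where $s_j$ is the value of $\f$ on $Z_j$. For $z=\la Z_j:j\in J\ra$ we have $\bar s_z=\bar s[\bar s^0,J]$. So $z$ is live and $\Phi(\bar s_z)=\Phi(\bar s)$. By (\ref{Eqf}) and (\ref{Eread}), $fgh$ forces that $\t\rs N_i$ is the value of $z$ and that $(q_j\circ f)\rs N_i=s_j$, for all $j$.

Thus $fg\Vdash\t\rs N_i\in\Sigma_i$. Since the state is separated, $fg$ also forces that $\t\rs N_i$ and $\la(q_j\circ f)\rs N_i:j\in J\ra$ are obtained from each other by means of the state. The sequence of states belongs to $V$, and it remains to apply Claim \ref{C1}.
\kdok

\begin{cla}\label{C4}
If $X_{\la\l\ra}$ is a large neighborhood, then $\Vdash q_j\notin V[q_{k\setminus\{j\}}]$, for each $j<k$.
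\end{cla}
\dok
Otherwise there are a condition $f^*$, an ordinal $\a$ and a set of ordinals $E\in V$ such that $f^*$ forces that $q_j$ is the $\a$-th element of $L[E,q_{k\setminus\{j\}}]$. By (\ref{Emix}) and Lemma \ref{Lmove}(d) there are $g_0,g_1\in\Emb(\X)$ which agree outside $C_j$ and satisfy $\l(g_0(v),0)=0$ and $\l(g_1(v),0)=\l$, for all $v\in C_j$.

Let $G$ be generic. For $i<2$ the filter $G_i$ generated by $\{f^*g_ih:h\in G\}$ is generic and contains $f^*$. For each $N$, by Theorem \ref{Tpart}, $G$ contains a canonical $h$ such that $\tp(f^*g_0h(v)/N)$ is constant on each class. So, by Lemma \ref{Lreals}, $G_0$ and $G_1$ give the same $q_{k\setminus\{j\}}$, and hence the same $q_j$. But by the same lemma $q_j(f^*(0))$ is $0$ for $G_0$ and $\l$ for $G_1$, a contradiction.
\kdok

\noindent
The theorem follows from Claims \ref{C3} and \ref{C4}.
\kdok

\section{Appendix}\label{S7}
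Here we give the examples and the additional results announced in the introduction.

\paragraph{Henson digraphs}
Let $\mathcal F$ be a set of finite tournaments of size at least 3, none of which embeds into another. The Fra\"{\i}ss\'e limit ${\mathbb D}_{\mathcal F}$ of the finite oriented graphs embedding no member of $\mathcal F$ is a 2-uniform free structure. The out-neighborhood of a point is large iff no member of $\mathcal F$ has a source, and dually. So Theorem \ref{Tmain}(a) applies iff some member of $\mathcal F$ has a source and some member has a sink. If $\mathcal F$ is finite, then a rank is determined by its members of bounded size, so $\R$ is finite and $\P({\mathbb D}_{\mathcal F})$ is proper.

\begin{te}\label{Tex}
There are $\cc$ non-isomorphic Henson digraphs $\X$ such that $\B_\X\cong\Col(\o,\cc)$. There are Henson digraphs falling under Theorem \ref{Tmain}(b) with arbitrarily large $k(\X)$.
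\end{te}
\dok
For $n\geq7$ let $Y_n$ be the tournament on $\{0,\dots,n\}$ in which $i\to i+1$, $0\to n$, and $j\to i$ for all other pairs $i<j$. None of these tournaments embeds into another (Henson \cite{Hen}). They are also prime: a module $Z$ (a set whose points are not distinguished by any outside point) with at least two points is the whole tournament. Indeed, the triples $\{i,i+1,i+2\}$ are cyclic, so this is true if $Z$ has two points at distance at most 2. And it has such points, because $i$ and $j\geq i+4$ are distinguished by $i+2$, while $i$ and $i+3$ are distinguished by $i-1$ or by $i+4$.

Let $Y_{n,m}$ be obtained by substituting $Y_m$ for the vertex $0$ of $Y_n$. A prime subtournament of $Y_{n,m}$ either lies in the substituted block or has at most one point in it. So $Y_l$ embeds into $Y_{n,m}$ only if $l\in\{n,m\}$, and none of the tournaments $Y_{n,n}$ embeds into another. If $n\neq m$, then $Y_{n,m}$ contains only one copy of $Y_m$, and all its copies of $Y_n$ contain $\{1,\dots,n\}$. Since $Y_{l,l}$ contains two copies of $Y_l$ with exactly one common point, no $Y_{l,l}$ embeds into $Y_{n,m}$.

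Let ${\mathcal F}=\{Y_{n,n}:n\in I\}$, where $I\subset\o\setminus7$. No member of $\mathcal F$ has a source, so ${\mathbb D}_{\mathcal F}$ has a large neighborhood. For $n\in I$ embed $Y_n$ into ${\mathbb D}_{\mathcal F}$ and let $r_n$ be the rank of the orbit of its vertex $0$ over its other vertices. Then $Y_n\notin r_n$ and $Y_m\in r_n$, for $m\neq n$. So these ranks are pairwise incomparable and $k({\mathbb D}_{\mathcal F})\geq|I|$. Infinite sets $I$ give the first statement and finite ones the second.
\kdok

\paragraph{Two further Fra\"{\i}ss\'e limits}
Theorem \ref{Tcrit} requires neither free amalgamation nor a finite relational language.

\begin{te}\label{Tmore}
If $\X$ is the countable atomless Boolean algebra or the rational Urysohn space, then $\B_\X\cong\Col(\o,\cc)$.
\end{te}
\dok
Let $\X$ be the free Boolean algebra on generators $g_n$, $n\in\o$, and let $F=\{a\}$, where $a\neq0,1$. Let $\CN$ consist of the copies having no nonzero element below $-a$. A copy $A\ni a$ contains an independent family $\{a\}\cup\{c_n:n\in\o\}\cup\{b_s:s\in{}^{<\o}2\}$. Define embeddings $e_x:X\to A$ by
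$$
e_x(g_n)=(a\wedge c_n)\vee(-a\wedge b_{x\upharpoonright n}).
$$
The map $v\mapsto a\wedge e_x(v)$ is injective and does not depend on $x$. So $e_x[X]\in\CN$, and $e_x(v)=e_y(w)$ implies $v=w$. Let $x\neq y$ and let $v$ be outside the finite subalgebra generated by $\{g_n:x\rs n=y\rs n\}$. By independence, $e_x(v)\,\triangle\,e_y(v)$ is a nonzero element below $-a$. This gives (C1) and (C2).

Let $\X$ be the rational Urysohn space, with the metric $\delta$. Choose different positive rationals $r_n$ such that $|r_n-r_m|<\delta(n,m)<r_n+r_m$, for $m\neq n$. This is possible by recursion, since the open intervals $(|\delta(n,m)-r_m|,\,\delta(n,m)+r_m)$, $m<n$, intersect pairwise. Let $F=\{a\}$, for a point $a$, and join different points in $\Gamma$ iff they are equidistant from $a$. In a copy $A\ni a$ each rational one-point extension of a finite subspace is realized infinitely often. So by recursion we obtain an injection $e:{}^{<\o}2\to A$ such that $\delta(a,e(s))=r_{|s|}$ and $\delta(e(s),e(t))=\delta(|s|,|t|)$, for $s\subset t$. It is a $\Gamma$-tree, and (\ref{Etree}) applies.
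\kdok

\paragraph{The alternative under CH}
For arbitrary ultrahomogeneous structures we have the following weaker statement, which gives no combinatorial criterion.

\begin{te}\label{TCH}
Assume CH. For each countable ultrahomogeneous structure $\X$, either $\P(\X)$ is proper or $\B_\X\cong\Col(\o,\cc)$.
\end{te}
\dok
Suppose that $\B_\X\not\cong\Col(\o,\cc)$. By Facts \ref{Fcol}(b) and \ref{Fhom}(a), for each $n$ and each antichain there is an embedding fixing $n$ which is compatible with only countably many of its members. Let $\mathcal M$ be a countable elementary submodel containing $\X$ and a condition $f_0$, and let $\A_n$, $n\in\o$, list the maximal antichains of $\P(\X)$ belonging to $\mathcal M$. Given $f_n\in\mathcal M$, we apply the above in $\mathcal M$ to the antichain $\{f_n^{-1}[D]:D\in\A_n\}$. We obtain $f'_n\in\mathcal M$ fixing $n$ such that $f_{n+1}=f_nf'_n$ is compatible with only countably many members of $\A_n$, and all of them belong to $\mathcal M$. The limit from Fact \ref{Fhom}(c) is an $\mathcal M$-generic condition below $f_0$.
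\kdok

\end{document}
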